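\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\PS}{\textsf{PSPACE}}
\newcommand{\Paragraph}[1]{\medskip\noindent\textbf{#1.}}

\title{Average Cost of Nested Weighted Automata\\ with Negative Weights and with a Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nested weighted automaton averages the values returned by unboundedly many overlapping monitors, each of which sums weights along a finite part of the input.
Decidability of emptiness for these automata with arbitrary integer weights was left open when the model was introduced in 2015.
We show that the problem is \PS-complete. This also improves the exponential-space bound known for non-negative weights.
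We then give the main automaton a stack with priced symbols and show that, for non-negative weights, the optimal average is computable.
This extends the decidability of the average stack cost problem to arbitrary finite-state monitors.
Finally, we show that negative weights lead to undecidability as soon as the main automaton has one counter, or the limit inferior is replaced by the limit superior.
\end{abstract}

\section{Introduction}

Nested weighted automata~\cite{nested} describe long-run averages of quantities that are themselves unbounded.
A \emph{master} automaton reads an infinite word. At any step it may invoke a \emph{slave} automaton, which reads a finite part of the remaining input and returns the sum of its weights.
The value of a run is the limit inferior of the averages of the returned numbers.

Consider a server that receives requests and eventually grants them.
If each request invokes a slave that counts the steps until its grant, then the value of a run is the average response time.
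Two natural changes take this scenario beyond the known algorithms.
The server may be credited for useful work done while a request waits, so that some weights are negative.
Or the server may be a recursive program, whose memory consumption should be charged along with its response time.

The obstacles are different in the two cases.
With non-negative weights, a run in which many slaves with large values overlap is expensive. This underlies the exponential-space algorithm of~\cite{nested}.
With both signs, such values can cancel, and decidability was left open in~\cite{nested}.
It was later obtained when the number of simultaneously active slaves is bounded~\cite{width}. To the best of our knowledge, the general case has remained open.
For pushdown systems, Michaliszyn and Otop~\cite{MO17} solved the average stack cost problem. They derived the average response time for one kind of request by keeping the pending requests on the stack.
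That method is unavailable when the stack is needed for recursion.

We handle both changes and prove that they cannot be combined.
For negative weights, the starting point is that the limit inferior may cut the sequence of slaves anywhere.
Hence either the optimum is $-\infty$, or no cycle of the past interacts negatively with a cycle of the future.
In the second case a large interaction can be removed by \emph{inserting} a short path into the run, and what remains can be tracked in polynomial space.

\Paragraph{Contributions} We prove the following.
\begin{itemize}
\item For a finite-state master and integer weights in binary, emptiness is \PS-complete. The optimal value is attained and, if finite, is rational (Theorem~\ref{t:main}).
\item For a B\"uchi pushdown master with stack prices and non-negative slave weights, the optimal value is computable (Theorem~\ref{t:pushdown}). We obtain no complexity bound in this case.
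\item With integer weights, the optimal value cannot even be approximated if the master has one counter, or if the limit superior is used (Theorem~\ref{t:undec}).
\end{itemize}

\Paragraph{Overview}
Section~\ref{s:prelim} defines the model.
Section~\ref{s:props} reduces infinite runs to finite objects called scenarios.
Sections~\ref{s:finite} and~\ref{s:pushdown} contain the two algorithms, and Section~\ref{s:undec} the undecidability results.
Section~\ref{s:example} returns to response times.

\Paragraph{Related work}
In the notation of~\cite{nested}, our first result concerns $(\textsc{LimAvg};\textsc{Sum})$-automata.
For $(\textsc{LimAvg};\textsc{Sum}^+)$-automata, which have non-negative weights, that paper proves \PS-hardness and membership in \textsf{EXPSPACE}.
Slaves that walk backwards are studied in~\cite{bidir}.
We borrow two ideas from~\cite{nested}. One is to make slaves in the same state behave alike. The other is to track some slaves explicitly while guessing the values of the rest.
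Guessing values of \emph{groups} of slaves and the insertion argument are what we add.

Pushdown systems with bounded weights are solved in polynomial time in~\cite{CV17}, and \cite{MO17} adds B\"uchi acceptance and stack costs.
Our reduction to finite paths follows the pattern of~\cite{MO17}.
Dickson's lemma, on which Section~\ref{s:pushdown} relies, was used to bound waiting times in finite request-response games in~\cite{HTWZ15}.
Quadratic costs, as in Section~\ref{s:undec}, also arise for long-run averages of integer counters~\cite{vass}.

\section{Preliminaries}\label{s:prelim}

\Paragraph{Vectors}
We write $x\cdot y$ for the scalar product and $|x|$ for the sum of the absolute values of the entries. Vectors are compared coordinatewise.
By Dickson's lemma, every infinite sequence $x_1,x_2,\dots$ in $(\N\cup\{\infty\})^d$ has $x_i\le x_j$ for some $i<j$.
We put $0\cdot\infty=0$.

\Paragraph{Pushdown automata}
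A transition of a B\"uchi pushdown automaton reads one letter, changes the state, and replaces the top stack symbol by a word. The bottom symbol is never removed.
A run is accepting if it visits accepting states infinitely often.
As in~\cite{MO17}, each stack symbol has a \emph{price} in $\N$, and the \emph{cost} of a stack is the sum of the prices of its symbols.

\Paragraph{Nested automata}
A \emph{nested automaton} $\A$ consists of a master and a slave automaton.
The master is a B\"uchi pushdown automaton with prices.
It is \emph{finite-state} if it does not use the stack and all prices are zero.
The slave automaton is a non-deterministic finite automaton with a non-empty set $Q$ of states, some of them final, and with integer weights on transitions.
Each transition of the master either \emph{invokes} a state of $Q$ or is \emph{silent}.
All numbers are written in binary.

A \emph{run} of $\A$ over an infinite word consists of an accepting run of the master with infinitely many invocations, and one \emph{slave} for each invocation.
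The slave invoked at position $i$ is a non-empty finite path of the slave automaton. It starts in the invoked state, reads the word from position $i$ on, and stops in a final state.
Its value is the sum of its weights.

\subsection{Basic problems}

Fix a run. Let $N_n$ be the number of slaves invoked in the first $n$ steps.
Let $C_n$ be the sum of their values plus the sum of the stack costs before each of these steps.
The \emph{value} of the run is
\[ \liminf_{n\to\infty} \; C_n/N_n . \]
We write $\opt(\A)$ for the infimum of the values of all runs. It is $+\infty$ if there is no run.

\medskip
\noindent$\blacktriangleright$ \textbf{The emptiness problem}: given $\A$, a rational $\lambda$ and ${\bowtie}\in\{<,\le\}$, decide whether some run of $\A$ has value $\bowtie\lambda$.
\medskip

\noindent\emph{Remark}.
In~\cite{nested} there are several slave automata, they may have several initial states, and an empty slave run counts as silent.
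Taking a disjoint union and moving these choices to the master gives our form.
There the value of a word is the infimum over its runs, and emptiness asks for a word of value at most $\lambda$.
This is the same question, because $\opt(\A)$ is attained (Lemma~\ref{l:scen}).
If every step invokes a slave of value $0$, the value of a run is the infimum-average stack cost of~\cite{MO17}.

\begin{example}
Let the master accept $((ab)^+g)^\omega$.
On $a$ it invokes a slave that adds $1$ for each letter up to and including the next $g$.
On $b$ it invokes a slave that adds $-1$ in the same way. On $g$ it is silent.
Each pair $ab$ contributes $1$, and every run has value $1/2$, although arbitrarily many slaves with arbitrarily large values may overlap.

Now exchange the two signs. Every periodic run has value $-1/2$.
However, if each block is far longer than the whole history before it, then the first slave of each block drives the average down without bound. So the optimum is $-\infty$.
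\end{example}

\section{Properties of Optimal Runs}\label{s:props}

In this section we assume that all slave weights are non-negative or all prices are zero.
A run is \emph{merging} if slaves that are in the same state before the same position take the same transition, and then all stop or all continue.

\begin{lemma}\label{l:merge}
For every run there is a merging run whose value is no larger.
\end{lemma}

\begin{proof}
We keep the word and the run of the master.
A \emph{node} is a pair of a position and a slave state from which a slave can proceed and eventually stop.
A merging run is given by one choice at each node that is visited.
Call a node \emph{deep} if the weights of the continuations from it are unbounded below.

Suppose that only finitely many slaves start in deep nodes.
At a node that is not deep, choose the first step of a shortest continuation of least weight.
At a deep node, choose the first step of a shortest continuation.
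No deep node follows a node that is not deep, so every slave stops.
All but finitely many slaves get their least possible value, so the value of the run does not increase.

Otherwise we build a merging run of value $-\infty$ in stages.
After each stage, choices are fixed at finitely many nodes, and following them from any of these nodes leads to a stop.
At stage $k$, pick a slave that starts in a deep node, at a position $i$ later than all fixed nodes.
For a horizon $T$, consider the continuations that obey the fixed choices and stop by position $T$.
For large $T$, every slave invoked up to $i$ has one: it follows its original path until it meets a fixed node.
Backward induction gives choices that are optimal for this horizon from all nodes at once.
As $T$ grows, the value of the slave invoked at $i$ tends to $-\infty$, and the values of the earlier slaves do not increase.
Take $T$ with $C_i/N_i\le -k$, and fix the choices at all nodes visited by the slaves invoked up to $i$.
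\end{proof}

\Paragraph{The thread system}
We describe merging runs by a pushdown system. Its states are pairs $(m,A)$, where $m$ is a state of the master and $A\subseteq Q$ is the set of states occupied by active slaves.
A transition $e$ consists of a transition of the master and a choice for each state $q$ that is in $A$ or is being invoked.
The choice is a slave transition from $q$ over the same letter, together with the decision whether to stop, which requires a final target.
We write $w_e(q)$ for the weight of this slave transition, and $\delta_e(q)$ for its target, or $\bot$ if the slave stops.
The new set $A$ consists of the values of $\delta_e$ other than $\bot$.

Let $\pi$ be a finite path of this system, and consider a slave that is in state $q$ at its start.
We write $\delta_\pi(q)$ for the state of this slave after $\pi$, or $\bot$ if it has stopped, and $F_\pi(q)$ for the weight that it collects along $\pi$.
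The path is \emph{closing} if $\delta_\pi$ is constantly $\bot$.

\Paragraph{Scenarios}
A \emph{head} $h$ is a state of the thread system together with a top stack symbol.
An \emph{$h$-loop} is a path from head $h$ to head $h$ along which the stack never gets shorter than at the start, and which leaves only symbols of price $0$ between the untouched part of the stack and the new top.
For a finite-state master, heads are vertices of a finite graph and $h$-loops are cycles.

A \emph{reset} is a closing $h$-loop that visits an accepting state and invokes a slave.
A head is \emph{good} if it is reachable and has a reset.
For a good head $h$, fix any reset $p$, and fix a reachable configuration with head $h$ and the least stack cost.

A \emph{scenario} is a pair $(u,v)$ of paths such that $uv$ is an $h$-loop and $v$ is closing.
Execute $puv$ from the fixed configuration.
Let $C(u,v)$ be the total value of the slaves invoked in $pu$ plus the stack costs along $pu$. Thus the slaves invoked in $v$ are not counted.
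Let $N(u)$ be the number of invocations in $u$, and put
\[ \mu_h=\lim_{n\to\infty}\ \inf\{\,C(u,v)/N(u) \;:\; N(u)\ge n\,\}. \]

\begin{lemma}\label{l:scen}
The value $\opt(\A)$ is the minimum of $\mu_h$ over the good heads. If it is not $+\infty$, then it is attained by a run.
\end{lemma}

\begin{proof}
Let $h$ be good with $\mu_h<+\infty$. Go to the fixed configuration and continue with $p\,u_1v_1\,p\,u_2v_2\cdots$, where each $(u_k,v_k)$ is a scenario.
This is a run, because $p$ occurs infinitely often.
The slaves invoked before the $k$-th displayed copy of $p$ stop by the end of that copy.
So at the end $n$ of $u_k$, the differences $C_n-C(u_k,v_k)$ and $N_n-N(u_k)$ depend only on the earlier scenarios.
We can therefore choose the scenarios one after another so that $C_n/N_n$ tends to $\mu_h$ along these positions.
The run has value at most $\mu_h$.

Conversely, take a merging run whose value is not $+\infty$.
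Call a position \emph{low} if the stack never again gets shorter than it is there. There are infinitely many low positions.
Along them, the cost of the stack below the top is non-decreasing.
It is bounded, since otherwise the stack costs, and hence $C_n/N_n$, would tend to infinity. So it is eventually constant.
Some head $h$ occurs at infinitely many of the later low positions, which we call \emph{marked}.
Segments between marked positions are $h$-loops, and from each marked position every sufficiently long one is a reset. Thus $h$ is good.

Fix marked positions $t_0<t_1$ such that the segment between them is closing.
For $n>t_1$, let $u$ be the segment from $t_0$ to $n$, and let $v$ be a closing segment from $n$ to a marked position.
The slaves invoked in $u$ have the same values in the run and in the scenario $(u,v)$.
The earlier slaves stop by $t_1$ in both, so their total does not depend on $n$.
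The stack costs along $u$ are no larger in the scenario than in the run.
Hence $C(u,v)\le C_n+O(1)$ and $N(u)=N_n-O(1)$, so $\mu_h$ is at most the value of the run.
Lemma~\ref{l:merge} completes the proof.
\end{proof}

\section{From Nested Averages to Cycle Ratios}\label{s:finite}

This section proves our main result.

\begin{theorem}\label{t:main}
For nested automata with a finite-state master and arbitrary integer weights, the emptiness problem is \PS-complete.
The value $\opt(\A)$ is $+\infty$, $-\infty$, or a rational with polynomially many bits, and it can be computed in polynomial space.
\end{theorem}

The thread system is now a finite graph with a vertex set $V$ of exponential size.
Fix a good vertex $h$. \emph{All paths in this section stay in the strongly connected component of $h$.}
Let $W\ge1$ bound the absolute values of the weights, and put
\[ \Lambda=|V|\,(|Q|+1)^{|Q|},\qquad D=\Lambda^2W,\qquad R=5\Lambda,\qquad K=5R^3W. \]
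These numbers have polynomially many bits.

\subsection{Two kinds of loops}

A \emph{count vector} $x\in\N^Q$ gives the number of slaves in each state.
The map $\delta_\pi$ acts linearly on count vectors: it moves the slaves and discards those that stop. For consecutive paths we have
\begin{equation}\label{e:concat}
 x\cdot F_{\pi\rho}=x\cdot F_\pi+(\delta_\pi x)\cdot F_\rho .
\end{equation}

\Paragraph{Loops in the future}
Let $\alpha\beta$ be a path, where $\beta$ is a cycle of length at most $\Lambda$ and $\delta_{\alpha\beta}=\delta_\alpha$.
We call $F_{\alpha\beta}-F_\alpha$ a \emph{gain vector} at the first vertex of $\alpha$. Its entries are at most $\Lambda W$ in absolute value.
Cutting $\beta$ out of a path $\pi=\alpha\beta\gamma$ preserves $\delta_\pi$ and subtracts this vector from $F_\pi$.

Among any $\Lambda+1$ consecutive prefixes of a path, two have the same last vertex and the same map.
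So every path $\pi$ has a \emph{short form} $\pi^\circ$ of length less than $\Lambda$, with the same endpoints and the same map, such that
\begin{equation}\label{e:short}
 F_\pi-F_{\pi^\circ}\ \text{ is a sum of gain vectors.}
\end{equation}
In particular, $h$ has a reset of length at most $3\Lambda$. Take the short form of any reset, and append a shortest cycle through an accepting vertex and a shortest cycle through an invoking edge.
From now on $|p|\le3\Lambda$.

\Paragraph{Loops in the past}
For a path $u$ from $h$, let $x(u)$ be the count vector of the slaves active after $pu$. Since $p$ is closing, they were all invoked in $pu$.
Let $c(u)$ be the weight collected during $pu$ by the slaves invoked in $pu$. Then
\begin{equation}\label{e:cost}
 C(u,v)=c(u)+x(u)\cdot F_v .
\end{equation}

Let $u_1\beta u_2$ be a path from $h$, where $\beta$ is a cycle of length at most $\Lambda$ and $\delta_{\beta u_2}=\delta_{u_2}$.
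Let $y$ be the count vector, at the end of this path, of the slaves invoked in $\beta$.
We call $y$ a \emph{batch} at the last vertex. We have $|y|\le\Lambda$ and
\begin{equation}\label{e:batch}
 x(u_1\beta^mu_2)=x(u_1u_2)+my\qquad\text{for all }m\ge0 .
\end{equation}
The batch does not depend on $u_1$, and it depends on $u_2$ only through $\delta_{u_2}$.
If $y$ is a batch at the start of a path $\pi$, then $\delta_\pi y$ is a batch at its end.
Finally, every path from $h$ of length at least $\Lambda$ contains a non-empty cycle $\beta$ of this kind, because among any $\Lambda+1$ consecutive suffixes two have the same first vertex and the same map.

\medskip
The proof splits according to the following condition.
\begin{quote}
(P)\quad $x(u)\cdot f\ge0$ for every path $u$ from $h$ and every gain vector $f$ at the end of $u$.
\end{quote}

\begin{lemma}\label{l:pos}
Assume (P).
\begin{enumerate}
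\item[(a)] If $y$ is a batch at the start of a path $\pi$, then $y\cdot F_\pi\ge y\cdot F_{\pi^\circ}$ and $|y\cdot F_{\pi^\circ}|\le D$.
\item[(b)] $\mu_h\ge-\Lambda W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply (P) to~\eqref{e:batch} and let $m$ grow. This gives $y\cdot f\ge0$ for every gain vector $f$, and the first inequality follows from~\eqref{e:short}.
The second holds because $|y|\le\Lambda$ and $\pi^\circ$ is shorter than $\Lambda$.

(b) By (P), \eqref{e:short} and~\eqref{e:cost}, we have $C(u,v)\ge C(u,v^\circ)$.
So $\Phi(u)=\min_v C(u,v)$ exists and is attained by a path shorter than $\Lambda$.
Let $e$ be an edge, and let $v$ be such a path for $ue$.
Then $\Phi(ue)$ equals $C(u,ev)$ plus the value of the slave invoked by $e$, if there is one.
That slave makes at most $\Lambda$ steps, and $C(u,ev)\ge\Phi(u)$.
By induction, $\Phi(u)\ge\Phi(\epsilon)-\Lambda W\,N(u)$.
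\end{proof}

\subsection{The ledger graph}

We define a finite weighted graph that evaluates scenarios.
It pays for some slaves step by step. For the others it pays in advance and checks the payment later.

A \emph{claim} is a pair $(y,d)\in\N^Q\times\Z$ with $|y|,|d|\le K$. It asserts that the slaves counted by $y$ will collect total weight $d$ from now on.
A state of the \emph{ledger graph} consists of a vertex, a bit $b$, a count vector $z$ with $|z|\le K$, and a set $\Omega$ of at most $|Q|+1$ claims. The vector $z$ and the vectors of the claims are supported on the states occupied at that vertex.
The following moves are allowed whenever they respect these bounds. Each has a \emph{payment} and a \emph{count}, which are $0$ unless stated otherwise.
\begin{itemize}
\item \emph{Follow an edge $e$.} If $b=1$ and $e$ invokes a state, add one slave in that state to $z$, and let the count be $1$.
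Then pay $w_e\cdot z$, replace $z$ by $\delta_ez$, and replace each claim $(y,d)$ by $(\delta_ey,\,d-w_e\cdot y)$.
\item \emph{Settle.} Choose a claim $(y,d)$ with $y\le z$. Pay $d$, subtract $y$ from $z$, and add the claim to $\Omega$.
\item \emph{Drop} a claim that is a rational linear combination of the other claims. In particular, $(0,0)$ can always be dropped.
\item \emph{Stop counting}, that is, change $b$ from $1$ to $0$.
\end{itemize}
A ledger path is \emph{complete} if it leads from $(h,1,x(\epsilon),\emptyset)$ to $(h,0,0,\emptyset)$.
It \emph{describes} the pair $(u,v)$, where $u$ and $v$ consist of the edges followed while $b=1$ and while $b=0$, respectively.
A cycle is \emph{useful} if it lies on a complete path.

Put $\nu=-\infty$ if some useful cycle has count $0$ and a negative payment.
Otherwise, let $\nu$ be the least ratio of payment to count among the useful cycles of positive count.
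Following $p$ from the initial state gives such a cycle, and decomposing cycles shows that the least ratio is attained by a simple one.

\begin{lemma}\label{l:sound}
A complete ledger path describes a scenario $(u,v)$. Its payment is $C(u,v)-c(\epsilon)$ and its count is $N(u)$.
Moreover, $\mu_h\le\nu$.
\end{lemma}

\begin{proof}
At a state on the path, let $\pi$ be the sequence of edges still to be followed. Backward induction over the moves gives three facts.
\begin{enumerate}
\item Each claim $(y,d)\in\Omega$ satisfies $\delta_\pi y=0$ and $y\cdot F_\pi=d$.
\item The slaves in $z$, and those counted later, all stop within $\pi$.
\item The remaining payment is $z\cdot F_\pi$ plus the values of the slaves counted later.
\end{enumerate}
For following an edge, the step is~\eqref{e:concat}.
For dropping a claim, it holds because the conditions in fact~1 are linear in $(y,d)$.
For settling, it follows from fact~1 for the new claim.

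At the initial state, these facts give the payment and show that $\delta_vx(u)=0$.
Since $x(u)$ is positive on every occupied state, $v$ is closing.

Repeating a useful cycle of positive count shows that $\mu_h$ is at most its ratio.
Repeating a useful cycle of count $0$ and negative payment sends $C(u,v)$ to $-\infty$ while $N(u)$ stays fixed.
Replacing $u$ by $p^nu$ makes $N(u)\ge n$ and changes $C(u,v)$ by an amount that depends only on $n$. So $\mu_h=-\infty$ in this case.
\end{proof}

\begin{lemma}\label{l:fail}
If (P) fails, then $\nu=-\infty$.
\end{lemma}

\begin{proof}
Let $x(u)\cdot f<0$, where $f=F_{\alpha\beta}-F_\alpha$ is a gain vector. We first bound the length of $u$.
By cutting loops as in~\eqref{e:batch}, we write $x(u)$ as $x(\sigma)$ plus a sum of batches, where $\sigma$ is shorter than $\Lambda$.
If $x(\sigma)\cdot f<0$, we replace $u$ by $\sigma$.

Otherwise $y\cdot f\le-1$ for one of the batches $y$, given by a path $u_1\gamma u_2$.
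We may replace $u_1$ and $u_2$ by their short forms. Then $|x(u_1u_2)|\le R$, so $x(u_1\gamma^mu_2)\cdot f<0$ for $m=R\Lambda W+1$.
We replace $u$ by this path. In both cases $pu$ now has length at most $R+m\Lambda\le K$.

In the ledger graph, follow $u$ without settling, stop counting, and follow $\alpha$.
Since $\delta_{\alpha\beta}=\delta_\alpha$, following $\beta$ is now a cycle with count $0$ and payment $x(u)\cdot f<0$.
It is useful, because we can finish by returning to $h$ and following $p$.
\end{proof}

\subsection{The bounded interaction property}

It remains to show that, under (P), the bounds of the ledger graph lose nothing.

\begin{lemma}\label{l:normal}
Assume (P). For every scenario $(u,v)$ there is a scenario $(u',v)$, described by a complete ledger path, such that
\[ N(u')\ge N(u)\qquad\text{and}\qquad C(u',v)+\Lambda W N(u')\le C(u,v)+\Lambda W N(u). \]
\end{lemma}

\begin{proof}
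\textbf{Overview.}
We scan $u$ and divide the active slaves into those of a short \emph{skeleton} path and a collection of batches.
A batch with a small future value is paid for in advance.
If too many batches have large future values, we insert the short form of the future, which stops all of them cheaply.
We then replay the skeleton to get back to where we were.

\Paragraph{Detailed proof}
During the scan, $u'$ is the path built so far, $u''$ is the unread suffix of $u$, and $\rho=u''v$.
The \emph{current scenario} is $(u'u'',v)$. Note that $\rho$ is closing and ends in $h$.
We maintain a path $\sigma$ shorter than $\Lambda$ from $h$ to the last vertex of $u'$, and a multiset $Y$ of batches at that vertex, such that
\begin{equation}\label{e:inv}
 x(u')=x(\sigma)+\sum_{y\in Y}y .
\end{equation}
Each batch in $Y$ is \emph{open} or \emph{settled}. Initially $u'$, $\sigma$ and $Y$ are empty.
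Put $T=3R^2W$. For each edge $e$ of $u$ we do the following.
\begin{enumerate}
\item Move $e$ from $u''$ to $u'$, append it to $\sigma$, and replace each $y\in Y$ by $\delta_ey$.
\item If $\sigma$ has length $\Lambda$, cut a loop out of it as in~\eqref{e:batch}, and add the batch to $Y$ as open.
\item Mark as settled every open batch $y$ with $y\cdot F_\rho\le D$.
\item If $T$ batches are open, \emph{renew}: append $\rho^\circ p\,\sigma$ to $u'$ and empty $Y$.
\end{enumerate}
All steps preserve~\eqref{e:inv}. For step~4, the reason is that $p$ is closing, so $x(u'\rho^\circ p\,\sigma)=x(\sigma)$.

\emph{The cost.} Only a renewal changes the current scenario.
It does not affect the slaves invoked in $u''$.
The slaves active just before it now collect $x(u')\cdot F_{\rho^\circ}$ instead of $x(u')\cdot F_\rho$.
The inserted path has length at most $R$. The slaves invoked in it collect some weight $E\le R^2W$ inside it, and $x(\sigma)\cdot F_\rho$ after it.
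By~\eqref{e:inv}, the cost changes by
\[ E+x(\sigma)\cdot F_{\rho^\circ}-\sum_{y\in Y}y\cdot(F_\rho-F_{\rho^\circ}). \]
The second term is at most $R^2W$.
By Lemma~\ref{l:pos}(a), every summand is non-negative.
For an open batch the summand is at least $1$, since $y\cdot F_\rho>D\ge y\cdot F_{\rho^\circ}$.
So the cost drops by at least $T-2R^2W=R^2W$.
The number of invocations grows by at most $R$, and $\Lambda WR\le R^2W$. This proves both inequalities.

\emph{The ledger path.} Consider a batch $y$ at the moment when it is settled. Its future value in the current scenario is at most $D$.
The next renewal, if there is one, does not increase this value, by Lemma~\ref{l:pos}(a). It also stops all slaves of the batch, so later renewals do not matter.
Hence $y\cdot F_\pi\le D$, where $\pi$ is the rest of the final scenario.
For every factorization $\pi=\pi_1\pi_2$, Lemma~\ref{l:pos}(a) and~\eqref{e:concat} give
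\[ -D\le(\delta_{\pi_1}y)\cdot F_{\pi_2}=y\cdot F_\pi-y\cdot F_{\pi_1}\le 2D . \]

Now follow the final scenario in the ledger graph, and settle each batch with its true value at the moment when the scan does.
We have just shown that the claims stay within their bounds.
All claims are true, so a linear dependence between their vectors is also a dependence between the claims.
By dropping claims, we can therefore have at most $|Q|$ of them before each settlement.

The vector $z$ counts the slaves of the skeleton, those of at most $T$ open batches, and at most $R$ further slaves during a renewal.
So $|z|\le2R+T\Lambda\le K$. It does not grow along $v$.
After $v$ we have $z=0$ and every claim is $(0,0)$, so the path can be completed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first show that $\mu_h=\nu$. If (P) fails, this follows from Lemmas~\ref{l:sound} and~\ref{l:fail}.

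Assume (P). Then $\nu\ge\mu_h\ge-\Lambda W$ by Lemmas~\ref{l:pos} and~\ref{l:sound}.
On every useful cycle, the payment is at least $\nu$ times the count.
So there is a constant $B$ such that $C(u',v)-\nu N(u')\ge-B$ for all scenarios described by complete ledger paths.
For an arbitrary scenario $(u,v)$, Lemma~\ref{l:normal} and $\nu+\Lambda W\ge0$ give
\[ C(u,v)-\nu N(u)\ \ge\ C(u',v)-\nu N(u')\ \ge\ -B . \]
Hence $\mu_h\ge\nu$.

The algorithm guesses a reachable vertex $h$ and, edge by edge, a reset of length at most $3\Lambda$, of which it keeps only $x(\epsilon)$.
It then guesses a useful ledger cycle, no longer than the number of ledger states.
It accepts if the cycle has count $0$ and a negative payment, or has a positive count and a ratio $\bowtie\lambda$.
This is correct by Lemma~\ref{l:scen}.
Ledger states and all counters have polynomially many bits, so the problem is in \PS{} by Savitch's theorem.
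A finite optimum is the ratio of a simple cycle. So it has polynomially many bits, and we can find it by trying all fractions of that size.

Hardness is known~\cite{nested}. We recall the reason.
Given $k$ finite automata, the master repeatedly invokes $k$ slaves, which simulate them on a common word. All weights are $0$.
A run exists exactly if the $k$ languages intersect, and deciding this is \PS-hard~\cite{Kozen}.
\end{proof}

\section{Pushdown Masters}\label{s:pushdown}

\begin{theorem}\label{t:pushdown}
For nested automata with a pushdown master, arbitrary prices and non-negative slave weights, $\opt(\A)$ is rational or $+\infty$, and it is computable.
Hence the emptiness problem is decidable.
\end{theorem}

The renewal of Lemma~\ref{l:normal} is no longer available, because a short path cannot rebuild a long stack.
We first solve a general problem about derivation trees and then apply it to scenarios.

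\subsection{Average cost over derivation trees}

A \emph{counting grammar} is a context-free grammar with the following additional data.
Each rule with $k$ non-terminals on its right side has a $k$-linear map $(\N^d)^k\to\N^d$ with coefficients in $\N$. For $k=0$ this is a constant vector.
Evaluating these maps bottom-up assigns a vector $a(t)$ to each derivation tree $t$.
Each rule also has a count in $\N$, and $N(t)$ is the sum of the counts in $t$.
Finally, there is a row vector $g_0\in\N^d$.
A tree rooted in the start symbol is \emph{complete}, and its cost is $C(t)=g_0\,a(t)$.

\begin{lemma}\label{l:trees}
For a counting grammar, the number
\[ \mu=\lim_{n\to\infty}\ \inf\{\,C(t)/N(t)\;:\;t\text{ is complete and }N(t)\ge n\,\} \]
is rational or $+\infty$, and it is computable.
\end{lemma}

\begin{proof}
\textbf{Overview.}
We remove parts of a tree as long as $C-\lambda N$ does not increase.
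If arbitrarily large trees survive, Dickson's lemma yields a part that can be repeated with ratio below $\lambda$.
So both $\mu\le\lambda$ and $\lambda\le\mu$ have finite certificates.

\Paragraph{Detailed proof}
A \emph{context} $X$ is a derivation tree with one hole. It has a matrix $M_X$ over $\N$ with $a(X[t])=M_Xa(t)$.
If $X$ is rooted in the start symbol, we call $g_X=g_0M_X$ an \emph{outer vector} of the non-terminal at the hole.
A \emph{pump} is a non-trivial context with the same non-terminal at the root and at the hole.

A \emph{witness} consists of a complete tree $X[P[t]]$, where $P$ is a pump with $N(P)>0$, and a row vector $\eta$ over $\N\cup\{\infty\}$, such that
\[ \Delta:=a(P[t])-a(t)\ge0,\qquad g_X\le\eta,\qquad \eta M_P\le\eta,\qquad \eta\Delta<\infty . \]
Its \emph{ratio} is $\eta\Delta/N(P)$. The ratio is at least $\mu$, because
\[ C(X[P^m[t]])=g_Xa(t)+\sum_{r<m}g_XM_P^{\,r}\Delta\ \le\ g_Xa(t)+m\,\eta\Delta . \]

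Let $\lambda\ge0$, let $t$ be a tree, and let $g$ be an outer vector of its root.
The pair $(g,t)$ is \emph{$\lambda$-reduced} if
\[ gM_Y\bigl(a(P[s])-a(s)\bigr)<\lambda N(P) \]
for every decomposition $t=Y[P[s]]$ in which $P$ is a pump and $a(s)\le a(P[s])$.
We use three immediate facts.
\begin{enumerate}
\item[(i)] Removing pumps that violate this inequality turns any complete tree into a tree $t$ with $(g_0,t)$ $\lambda$-reduced, and does not increase $C-\lambda N$.
\item[(ii)] If $(g,Y[s])$ is $\lambda$-reduced, then so is $(gM_Y,s)$.
\item[(iii)] If $(g,t)$ is $\lambda$-reduced and $g'\le g$ is also an outer vector of the root, then $(g',t)$ is $\lambda$-reduced.
\end{enumerate}

\emph{Claim. Let $\lambda_k\to\lambda<\infty$, and let $(g_k,t_k)$ be $\lambda_k$-reduced pairs in which the heights of the trees tend to infinity.
Then some witness has ratio at most $\lambda$. If $\lambda_k=\lambda$ for all $k$, the ratio is less than $\lambda$.}

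Along a longest branch of $t_k$ there are nested subtrees of heights $1,2,\dots$.
There are finitely many trees of each height.
So, after passing to a subsequence, there is a fixed chain $s_1,s_2,\dots$ of nested trees such that each initial part of the chain occurs in $t_k$ for all large $k$.
Write $t_k=Y_{k,i}[s_i]$ and $g_{k,i}=g_kM_{Y_{k,i}}$.
After passing to a further subsequence, for each $i$ the vectors $g_{k,i}$ converge coordinatewise in $\N\cup\{\infty\}$ to a vector $\eta_i$.

By Dickson's lemma there are $i<j$ such that $s_i$ and $s_j$ have the same root, $a(s_i)\le a(s_j)$, and $\eta_i\le\eta_j$.
Write $s_j=P[s_i]$ and $\Delta=a(s_j)-a(s_i)$.
Since $g_{k,j}M_P=g_{k,i}$, we get $\eta_jM_P=\eta_i\le\eta_j$.
Since the pairs are reduced, $0\le g_{k,j}\Delta<\lambda_kN(P)$ for all large $k$. So $N(P)>0$ and $\eta_j\Delta$ is finite.
For large $k$ we have $g_{k,j}\le\eta_j$ and $g_{k,j}\Delta=\eta_j\Delta$.
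A context with outer vector $g_{k,j}$, together with $P$, $s_i$ and $\eta_j$, is the required witness. This proves the claim.

\emph{Upper bounds.} Suppose that $\mu<\infty$, and let $\lambda_k=\mu+1/k$.
Then $C-\lambda_kN$ is unbounded below, so by~(i) there are $\lambda_k$-reduced pairs of arbitrarily large height.
By the claim, some witness has ratio exactly $\mu$.
Thus $\mu$ is rational, and $\mu\le\lambda$ is semi-decidable for rational $\lambda$ by enumerating witnesses.

\emph{Lower bounds.} We have $\lambda\le\mu$ if and only if, for some $H$, no $\lambda$-reduced pair has height $H$.
Indeed, if there is no such $H$, the claim gives $\mu<\lambda$.
If there is one, then by~(ii) all reduced pairs have height below $H$. By~(i), $C-\lambda N$ is then bounded below, so $\lambda\le\mu$.

For given $H$ and rational $\lambda$, this condition is decidable.
There are finitely many trees of height $H$, and by~(iii) it suffices to try the minimal outer vectors.
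To compute them, first compute the minimal vectors $a(t)$ for each non-terminal.
Apply the rules to the vectors found so far, and keep a result only if it is not above a vector already found for that non-terminal.
The process stops by Dickson's lemma, and it finds all minimal vectors because the rules are monotone.
The same process, run top-down from $g_0$, then gives the minimal outer vectors.

So if $\mu<\infty$, we find it by searching for a rational $\lambda$ for which both $\mu\le\lambda$ and $\lambda\le\mu$ are confirmed.

\emph{Finiteness.} By the above, $\mu<\infty$ if and only if $g_XM_P^{\,m}a(t)=O(m)$ for some complete tree $X[P[t]]$ in which $P$ is a pump with $N(P)>0$.
View $M_P$ as a multigraph, and keep only the vertices on walks from the support of $g_X$ to the support of $a(t)$.
The number of such walks of length $m$ is $O(m)$ exactly if every strongly connected component that contains an edge is a single cycle, and no walk meets three of these cycles.
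This depends only on the entries of $g_X$, $M_P$ and $a(t)$ truncated at $2$.
Truncation is compatible with sums and products. So the truncated values that occur, together with the information whether $N(P)>0$, can be computed by a finite fixed-point iteration.
\end{proof}

\subsection{Average cost over infinite runs}

\begin{proof}[Proof of Theorem~\ref{t:pushdown}]
The reachable stacks of a pushdown system form an effectively regular set~\cite{BEM97}, and the resets of a head form a context-free language.
So we can compute the good heads and, for each, a reset and the least stack cost.
By Lemma~\ref{l:scen}, it remains to compute $\mu_h$. We express it by a counting grammar.

Extend the state of the thread system by a bit $b$, which is $1$ during $u$ and $0$ during $v$.
During $v$, also remember which states are occupied by slaves invoked before $v$, so that we can check that $v$ is closing.
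Apply the usual translation to a grammar~\cite{HU79}, with two kinds of non-terminals.
The first kind generates the paths from a given head that end, in a given state, by popping its stack position.
The second kind generates the paths from a given head that never pop this position and that complete a scenario, leaving only symbols of price $0$ between the untouched stack and the top.
Every rule is either empty or of the form $Z\to e\,Z_1\cdots Z_k$.
In the latter case, the path of $Z_i$ is executed above a part of the word pushed by $e$, whose cost $\kappa_i$ is determined by the rule.

We let transitions act on row vectors $(1,\ell,x,c)$. Here $\ell$ is the number of steps made with $b=1$, $x$ is a count vector, and $c$ is the cost so far.
Let $n_e$ be the unit vector of the state invoked by $e$, or $0$ if $e$ is silent. Let $r_e$ be the price of the top symbol read by $e$. Then $e$ acts by
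\[ (1,\ell,x,c)\ \mapsto\ \bigl(1,\ \ell+b,\ \delta_e(x+bn_e),\ c+w_e\cdot(x+bn_e)+b\,r_e\bigr), \]
which is a matrix over $\N$.
To each tree we assign the matrix of its path, ignoring the stack below the initial top symbol.
Executing the path above a stack of cost $\kappa$ adds $\kappa$ times the $(1,\ell)$-entry of this matrix to its $(1,c)$-entry.
This operation is linear with coefficients in $\N$.
The matrix for a rule is the product of the matrix of $e$ and the adjusted matrices of $Z_1,\dots,Z_k$, so it is multilinear with coefficients in $\N$.

Finally, $C(u,v)$ is a linear function over $\N$ of the matrix at the root: adjust it for the fixed stack underneath, apply it to the vector reached after $p$, and read off $c$.
The number $N(u)$ is a sum over the rules. Lemma~\ref{l:trees} computes $\mu_h$.
\end{proof}

\section{Undecidable Extensions}\label{s:undec}

Theorem~\ref{t:main} uses two facts. The average may be read off at any position, and the past and the future can be pumped independently.
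Neither can be given up.

\begin{theorem}\label{t:undec}
Consider nested automata with integer weights and zero prices for which $\opt(\A)=-\infty$ or $\opt(\A)\ge0$.
It is undecidable which of the two holds
\begin{enumerate}
\item[(a)] for finite-state masters, if the value of a run is defined with $\limsup$;
\item[(b)] for masters with one stack symbol besides the bottom, with $\liminf$ as before.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Overview.}
Overlapping slaves can compute the square of a linear form in the lengths of blocks of letters.
We charge the squared errors of a simulation of a counter machine, and pay a quadratic bonus that is worth having only if the simulation is right.

\Paragraph{Detailed proof}
Take a two-counter machine whose instructions increment a counter, decrement it, or assert that it is zero.
A path in its control graph from the initial to the halting instruction is \emph{valid} if, starting from zero, the counters stay non-negative and all assertions hold.
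It is undecidable whether a valid path exists~\cite{Minsky}.

A \emph{round} is a word
\[ I_0\,a^{r_0}b^{s_0}c^{t_0}\ I_1\,a^{r_1}b^{s_1}c^{t_1}\ \cdots\ I_k\,a^{r_k}b^{s_k}c^{t_k}\ \#, \]
where $I_0\cdots I_k$ is a path from the initial to the halting instruction. Rounds form a regular language.
Let $d_i\in\{-1,0,1\}$ be the effect of $I_i$ on the first counter. The \emph{errors} of the round are
\begin{itemize}
\item $r_{i+1}-2r_i$ and $s_{i+1}-2s_i-2d_ir_i$ for each $i<k$;
\item $s_0$, and $s_i$ whenever $I_i$ asserts that the first counter is zero;
\item the analogous expressions in $t_i$ for the second counter.
\end{itemize}
Put $G=100\sum_E E^2-r_0^2$, where $E$ ranges over the errors.

A valid path gives, for every $m\ge1$, a round with $r_0=m$ in which all errors are $0$. It has length $O(m)$ and $G=-m^2$.

Conversely, let $G<0$ and $\varepsilon=1/10$. Then $r_0>0$, and every error is less than $\varepsilon r_0$ in absolute value.
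Put $\bar r_i=r_i/(2^ir_0)$ and $\bar s_i=s_i/(2^ir_0)$. We get
\[ |\bar r_i-\bar r_k|\le\varepsilon2^{-i},\qquad \bar r_k\ge1-\varepsilon,\qquad \bar s_0\le\varepsilon,\qquad |\bar s_{i+1}-\bar s_i-d_i\bar r_i|\le\varepsilon2^{-i-1}. \]
Summing, we obtain $|\bar s_i-n_i\bar r_k|\le4\varepsilon$ for the integer $n_i=d_0+\dots+d_{i-1}$.
Since $\bar s_i\ge0$, we have $n_i\ge0$. At an assertion we have $\bar s_i\le\varepsilon$, and hence $n_i=0$.
The second counter is treated in the same way, so the path is valid.

Each error, and also $r_0$, is a sum $\sum_j\kappa_j$ over the positions $j$ of at most two consecutive blocks. The coefficients $\kappa_j$ are bounded and are determined by the letter and the current instruction.
We have
\[ \Bigl(\sum_j\kappa_j\Bigr)^2=\sum_j\kappa_j\Bigl(\kappa_j+2\sum_{j'>j}\kappa_{j'}\Bigr), \]
and each position occurs in boundedly many of these sums.
So one slave, invoked at position $j$ and running up to $\#$, can return the total of the terms of $G$ that belong to $j$.
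The values of the slaves of a round then add up to $G$.

(a) Let the master accept all infinite sequences of rounds.
If there is no valid path, then $C_n\ge0$ at the end of every round, so the limit superior is non-negative.
Otherwise, repeating one round forever gives a value that tends to $-\infty$ as $m$ grows.

(b) Let $B$ bound the absolute values of the weights used so far, and add $B$ to all of them.
All these slaves now have non-negative values, and in a round of length $L$ their total is $G+BL(L+1)/2$.
After the round, the master requires $L$ copies of a new letter $e$, followed by a silent separator. It checks their number with its counter.
Each $e$ invokes a slave that collects $-B$ for every $e$ from its own position to the separator.
The total is $G$ again.

Within an extended round, the values are first non-negative and then non-positive. So every partial sum is at least $\min(0,G)$.
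If there is no valid path, it follows that $C_n\ge0$ for all $n$. Otherwise we conclude as in~(a).
\end{proof}

\section{Average Response Time Examples}\label{s:example}

We return to the server from the introduction. Suppose that there are requests $r_1,\dots,r_k$ and grants $g_1,\dots,g_k$, where $g_i$ serves all pending requests $r_i$.
Each $r_i$ invokes a slave that runs until the next $g_i$.

\Paragraph{Credits}
Let the slaves collect $1$ for an idle step and a negative weight for a step of useful work.
For a finite-state server, Theorem~\ref{t:main} computes the best average balance per request in polynomial space. No bound on the number of pending requests is needed.

\Paragraph{Recursive servers}
Let the server be a B\"uchi pushdown automaton, and let the slaves collect $1$ at every step.
With zero prices, Theorem~\ref{t:pushdown} computes the best average response time.
With positive prices, it computes the best average of response time plus memory consumption per request.

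\Paragraph{Penalties for long delays}
Theorem~\ref{t:pushdown} remains true if a slave of value $t$ is charged $P(t)$, for a polynomial $P$ with coefficients in $\N$.
Lemmas~\ref{l:merge} and~\ref{l:scen} hold with the same proofs, since $P$ is non-decreasing on $\N$.
In the matrices, we replace $x$ by vectors $x^{(0)},\dots,x^{(\deg P)}$, where $x^{(j)}(q)$ is the sum of the $j$-th powers of the weights collected so far by the slaves in state $q$.
By the binomial theorem, these vectors are updated linearly with coefficients in $\N$, and the charge for the slaves that stop is such a linear function of them.
For example, the best mean squared response time of a recursive server is computable.

\end{document}
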